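\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Sharp Hardy-Sobolev inequalities on submanifolds]{Sharp Hardy-Sobolev inequalities on submanifolds of Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the universal Hardy-Sobolev inequality of Cabr\'e and Miraglio: it is the Euclidean one. The result holds on every submanifold of dimension $n\ge3$, in any codimension, for all admissible powers of the weight, and with any subcritical Hardy potential subtracted from the energy. The mean curvature enters through the term $\frac{n-2}{4n}H^2$. On minimal submanifolds we prove, for every $1<p<n$, that the sharp $L^p$ Sobolev inequality implies the sharp $L^p$ Hardy-Sobolev inequalities. We also determine the optimal coefficient of $H^2$ in the weighted Hardy inequality.
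\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article we prove sharp forms of the Hardy and Hardy-Sobolev inequalities of Cabr\'e and Miraglio \cite{CM}. Throughout, $M$ is a smooth $n$-dimensional manifold without boundary, immersed in $\R^N$ and not necessarily complete. We write $\nabla_T$ for the tangential gradient, $\cH=-\Delta_Mx$ for the mean curvature vector, and $H=|\cH|$. Thus $H=n$ on the unit sphere.

For hypersurfaces of dimension $n\geq3$ and $0\le s\le 2$, Corollary 1.5 of \cite{CM} states that
\begin{equation}\label{old}
\left(\int_M\frac{|\varphi|^q}{|x|^s}\,dV\right)^{2/q}\le C\int_M\big(|\nabla_T\varphi|^2+H^2\varphi^2\big)\,dV,
\qquad q=\frac{2(n-s)}{n-2},
\end{equation}
with $C=C(n)$. It is obtained by interpolating between the Sobolev inequality of Michael-Simon \cite{MS} and Allard \cite{Al} and a Hardy inequality related to that of Carron \cite{Car}. See \cite{BMV} for other ambient spaces, also with nonsharp constants.

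Best constants are now known in the unweighted case $s=0$. Brendle \cite{Br} proved the sharp $L^1$ inequality in codimension at most two. For the quadratic energy, the following recent result covers all codimensions.

\begin{theorem}[Case-Mengesha \cite{CaMe}]\label{thm_sob}
Let $n\ge3$ and $2^*=2n/(n-2)$. Then, for every $\varphi\in C^1_c(M)$,
\[
\frac{n(n-2)}4|S^n|^{2/n}\,\|\varphi\|_{L^{2^*}(M)}^2\le\int_M\Big(|\nabla_T\varphi|^2+\frac{n-2}{4n}H^2\varphi^2\Big)\,dV.
\]
\end{theorem}

Interpolating this with the sharp Hardy inequality loses the best constant for every $0<s<2$. Schwarz symmetrization on submanifolds \cite{AB,DLLP} does not give it either, even on minimal hypersurfaces. Indeed, a properly immersed minimal submanifold through the origin has \emph{at least} the Euclidean volume in each ball $B_r(0)$, while the opposite bound would be needed to rearrange $|x|^{-s}$.

To state our main result, for $0\le s<2$ and $0\le\gamma<(n-2)^2/4$ we set
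\begin{equation}\label{par}
\kappa=\frac{n-2}2,\qquad \mu=\sqrt{\kappa^2-\gamma},\qquad a=\frac{q}{q-2}=\frac{n-s}{2-s},
\end{equation}
and
\begin{equation}\label{const}
S_{s,\gamma}=\left(|S^{n-1}|\,\frac{a^a}{(a-1)^{a-1}}\,\frac{\sqrt\pi\,\Gamma(a)}{\Gamma(a+\frac12)}\,\mu^{2a-1}\right)^{1/a}.
\end{equation}

\begin{theorem}\label{thm_main}
Let $M$ have dimension $n\ge3$ and arbitrary codimension. Let $0\le s<2$, $0\le\gamma<(n-2)^2/4$, and $q=2(n-s)/(n-2)$. Then, for every $\varphi\in C^1_c(M)$,
\begin{equation}\label{main}
S_{s,\gamma}\left(\int_M\frac{|\varphi|^q}{|x|^s}\,dV\right)^{2/q}+\gamma\int_M\frac{\varphi^2}{|x|^2}\,dV
\le\int_M\Big(|\nabla_T\varphi|^2+\frac{n-2}{4n}H^2\varphi^2\Big)\,dV.
\end{equation}
\end{theorem}

For $M=\R^n$ this is the inequality of Lieb \cite{Li} and Chou-Chu \cite{CC}, with extremal $|x|^{\mu-\kappa}(1+|x|^{2\mu/(a-1)})^{1-a}$. Hence $S_{s,\gamma}$ is optimal for each $(s,\gamma)$, and the best constant in \eqref{old} is $1/S_{s,0}$.

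No smaller coefficient of $H^2$ works for the whole family \eqref{main}, since constants on a round sphere give equality when $s=\gamma=0$. Nor can the hypothesis $\gamma\ge0$ be dropped. For $n=3$, $s=3/2$, and $\gamma=-3/4$, formula \eqref{const} still gives the best Euclidean constant, because $\mu^2\le4(n-1)/(q^2-4)$; see \cite{DEL}. However, $\varphi\equiv1$ on the unit sphere allows at most $(15\pi/64)^{1/3}S_{s,\gamma}<S_{s,\gamma}$.

Our second result concerns a general exponent $p$, as in \cite[Corollary 4.1]{CM}. For $1<p<n$ and $0\le s<p$, consider the inequality
\begin{equation}\label{mainp}
S^{(p)}_s\left(\int_M\frac{|\varphi|^q}{|x|^s}\,dV\right)^{p/q}\le\int_M|\nabla_T\varphi|^p\,dV
\quad\text{for all }\varphi\in C^1_c(M),
\end{equation}
where now $q=p(n-s)/(n-p)$ and $S_s^{(p)}$ is the best constant for $M=\R^n$.

\begin{theorem}\label{thm_p}
Let $M$ be minimal, of arbitrary codimension, and let $1<p<n$. If \eqref{mainp} holds for $s=0$, then it holds for every $s\in[0,p)$.
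\end{theorem}

The case $s=0$ of \eqref{mainp} holds on minimal submanifolds of codimension at most two, by \cite{Br} and symmetrization \cite{AB}. In a recent preprint, Xu and Zhu \cite[Theorem 1.1]{XZ} prove it for $2\le p<n$ on every complete minimal immersion. This gives the following.

\begin{corollary}
Let $M$ be minimal. Then \eqref{mainp} holds for all $0\le s<p$ if either
\begin{itemize}
\item[(a)] $N\le n+2$ and $1<p<n$, or
\item[(b)] $M$ is complete, $N$ is arbitrary, and $2\le p<n$.
\end{itemize}
\end{corollary}

Work of Han and Xu, described in \cite{XZ}, supplies the case $s=0$ also in codimensions three and four. We do not settle \eqref{mainp} for $p<2$ in arbitrary codimension, but Theorem \ref{thm_p} reduces that question to the unweighted one.

Our last result is on the Hardy endpoint. After discarding a nonnegative term, \cite[Theorem 1.3]{CM} gives \eqref{hardy} below with the coefficient $1/4$ in front of $H^2$. We find the optimal coefficient.

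\begin{theorem}\label{thm_hardy}
Let $n\ge2$ and $0\le b<n$. Then, for every $\varphi\in C^1_c(M)$,
\begin{equation}\label{hardy}
\frac{(n-b)^2}4\int_M\frac{\varphi^2}{|x|^b}\,dV\le\int_M\Big(|\nabla_T\varphi|^2+\frac{n-b}{4(n+b)}H^2\varphi^2\Big)\frac{dV}{|x|^{b-2}}.
\end{equation}
With any smaller coefficient of $H^2$, the inequality fails on a hypersurface of revolution.
\end{theorem}

We do not determine the least coefficient of $H^2$ in \eqref{main} for an individual pair $(s,\gamma)\ne(0,0)$.

Theorems \ref{thm_main} and \ref{thm_p} come from a monotonicity property. On a fixed domain of $M$, a suitable power of the ratio between the best constant and the Euclidean one is nondecreasing in $s$ (and in $\gamma$, when $p=2$). Its derivative in $s$ is bounded below in terms of the entropy of a minimizer. To estimate this entropy, we test minimality against a family of competitors that imitates the dilations of the Euclidean extremal. This produces a closed differential inequality for a moment generating function, in the spirit of Herbst's argument \cite[Chapter 5]{Le}. Using the symmetries of the model to build competitors is an idea of Hersch \cite{He} and Frank-Lieb \cite{FL}. They use the second variation, while here finite dilations are needed.

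\subsection{Structure of the paper}
Section \ref{sec_sob} contains a short proof of Theorem \ref{thm_sob}, for completeness. Section \ref{sec_hardy} treats Hardy inequalities. Theorems \ref{thm_main} and \ref{thm_p} are proved in Sections \ref{sec_main} and \ref{sec_p}. A one-dimensional estimate, needed only when $\gamma>0$, is left to the appendix.

\section{The sharp Sobolev inequality}\label{sec_sob}

We split vectors as $Z=Z_T+Z^\perp$ and recall that $\dv_Tx=n$ and $\dv_TZ_T=\dv_TZ-Z\cdot\cH$. For $n\geq 3$, set
\[
Q_\gamma(u)=\int_M\Big(|\nabla_Tu|^2+\frac{n-2}{4n}H^2u^2-\gamma\frac{u^2}{|x|^2}\Big)\,dV.
\]
Expand $|\nabla_Tu+uZ_T|^2$, integrate by parts, and use $\frac{n-2}{4n}H^2-Z\cdot\cH\ge-\frac n{n-2}|Z^\perp|^2$. For every $C^1$ vector field $Z$ this gives
\begin{equation}\label{square}
Q_0(u)\ge\int_M\Big\{|\nabla_Tu+uZ_T|^2+u^2\Big(\dv_TZ-|Z_T|^2-\frac n{n-2}|Z^\perp|^2\Big)\Big\}\,dV.
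\end{equation}

We call a smooth open set $\Omega\subset M$ \emph{admissible} if $\overline\Omega$ is compact, $x\neq0$ on $\overline\Omega$, and every component of $\Omega$ has nonempty boundary. Points have zero $p$-capacity for $p<n$. Thus, by cutting off near finitely many points, it suffices to prove Theorems \ref{thm_sob}, \ref{thm_main}, and \ref{thm_p} for functions supported in an admissible set.

The next argument is that of \cite{CaMe}, which adapts \cite{FL}, written in Euclidean coordinates.

\begin{proof}[Proof of Theorem \ref{thm_sob}]
Suppose that the infimum of $Q_0(u)/\|u\|_{2^*}^2$ over $H^1_0(\Omega)$ is below the Euclidean Sobolev constant. By Aubin's compactness argument \cite{Au}, it is attained by some $u\ge0$, which we normalize by $Q_0(u)=\int u^{2^*}dV$. For $x_0\in\R^N$ and $\ell>0$, let
\[
z=x-x_0,\qquad D=\ell^2+|z|^2,\qquad X=D^{-1}(2\ell z,|z|^2-\ell^2)\in S^N.
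\]
By Hersch's lemma \cite{He,LY}, we can choose $x_0$ and $\ell$ so that $\int u^{2^*}X\,dV=0$. The second variation in the direction $uX_i$ gives
\[
\int u^2|\nabla_TX_i|^2\,dV\ge(2^*-2)\int u^{2^*}X_i^2\,dV.
\]
Since $\sum_i|\nabla_TX_i|^2=4n\ell^2/D^2$, summing in $i$ yields
\[
Q_0(u)\le n(n-2)\int\ell^2D^{-2}u^2\,dV.
\]
For $Z=(n-2)z/D$, the last parenthesis in \eqref{square} equals $n(n-2)\ell^2D^{-2}$. Hence $\nabla_Tu+uZ_T=0$, that is, $uD^\kappa$ is locally constant. Since $u\in H^1_0(\Omega)$, we get $u=0$, a contradiction.
\end{proof}

\section{Hardy inequalities on submanifolds}\label{sec_hardy}

From now on we write $\vartheta=|x_T|^2/|x|^2\in[0,1]$.

\subsection{Hardy inequality with a radial ground state}
The following lemma extends the ground state substitution of \cite{CM} to an arbitrary radial profile.

\begin{lemma}\label{lem_hardy}
Let $n\geq3$, $\Omega$ be admissible, $u\in H^1_0(\Omega)$, and $\chi\in C^1(\R)$. Then, with $\chi$ and $\chi'$ evaluated at $\log|x|$,
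\[
Q_\gamma(u)\ge\int_M\Big(\mu^2-\chi^2+\vartheta\chi'+(1-\vartheta)\frac{\kappa^2-\chi^2}\kappa\Big)\frac{u^2}{|x|^2}\,dV.
\]
\end{lemma}

\begin{proof}
Take $Z=\zeta x/|x|^2$ in \eqref{square}, with $\zeta=\kappa+\chi$. The last parenthesis there, multiplied by $|x|^2$, is
\[
\vartheta(2\kappa\zeta-\zeta^2+\zeta')+(1-\vartheta)\frac{n}{2\kappa}(2\kappa\zeta-\zeta^2).
\]
Now use $2\kappa\zeta-\zeta^2=\kappa^2-\chi^2$ and $n/(2\kappa)=1+1/\kappa$, and subtract $\gamma=\kappa^2-\mu^2$.
\end{proof}

\subsection{Hardy inequality with the optimal curvature term}

\begin{proof}[Proof of Theorem \ref{thm_hardy}]
We have $\dv_T(|x|^{-b}x_T)=|x|^{-b}(n-b\vartheta-x\cdot\cH)$. Expanding the squares below and integrating by parts, we see that the right-hand side of \eqref{hardy} minus its left-hand side equals
\begin{equation}\label{ident}
\int_M\bigg\{\Big|\nabla_T\varphi+\frac{n-b}2\frac{x_T}{|x|^2}\varphi\Big|^2+\frac{n-b}{4(n+b)}\Big|\cH-(n+b)\frac{x^\perp}{|x|^2}\Big|^2\varphi^2\bigg\}\frac{dV}{|x|^{b-2}}.
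\end{equation}
This proves \eqref{hardy}. If $b=0$, optimality follows by taking $\varphi\equiv1$ on the unit sphere.

Let $b>0$. The second square in \eqref{ident} vanishes on critical points of $\int|x|^{-n-b}dV$. Consider hypersurfaces of revolution $x=e^t(\Theta\cos\theta,\sin\theta)$, with $\Theta\in S^{n-1}$ and profile curve $(t(\sigma),\theta(\sigma))$ satisfying $\dot t^2+\dot\theta^2=1$. On them the functional is a multiple of $\int e^{-bt}\cos^{n-1}\theta\,d\sigma$.

Let $M$ be the smooth rotationally symmetric critical point that leaves the axis orthogonally at $(t,\theta)=(0,\pi/2)$. The Euler-Lagrange equation in $t$ says that $F=-\dot t\cos^{n-1}\theta$ satisfies
\[
\dot F=b\,\dot\theta^2\cos^{n-1}\theta,\qquad F(0)=0.
\]
Thus $F$ is positive and nondecreasing for $\sigma>0$. Away from $\sigma=0$, both $\cos\theta$ and $-\dot t$ are therefore bounded below by a positive constant. It follows that the curve exists for all $\sigma>0$, that $t$ decreases to $-\infty$, and that $\int_{\{-2T<t<-T\}}|x|^{-n}dV\le CT$ for $T\ge1$.

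Take $\varphi=|x|^{-(n-b)/2}\zeta(t/T)$, where $\zeta$ is smooth, equal to $1$ on $[-1,\infty)$, and equal to $0$ on $(-\infty,-2]$. Then \eqref{ident} is $O(1/T)$. On the other hand, $\int H^2\varphi^2|x|^{2-b}dV$ stays bounded away from zero, because $H=n+b$ at the point on the axis. Hence the coefficient cannot be lowered.
\end{proof}

\section{The Hardy-Sobolev inequality on submanifolds}\label{sec_main}

Fix an admissible set $\Omega$. We take $a\ge n/2$ and $\mu\in(0,\kappa]$ in \eqref{par} as independent parameters, and set
\[
k=a-1\ge\kappa\geq\tfrac12,\qquad q=2a/k,\qquad \alpha=\mu/k.
\]
For $u\in H^1_0(\Omega)$, let $v=|x|^\kappa u$ and $d\omega=|x|^{-n}dV$. Then $|u|^q|x|^{-s}dV=|v|^qd\omega$ and $u^2|x|^{-2}dV=v^2d\omega$. Define
\[
m_u=Q_\gamma(u)^a\Big(\int|v|^q\,d\omega\Big)^{1-a},\qquad m=\inf_{u\ne0}m_u,\qquad m_0=S_{s,\gamma}^a.
\]
We have to prove that $m\ge m_0$.

Lemma \ref{lem_hardy} with $\chi=0$ shows that $Q_\gamma$ is coercive on $H^1_0(\Omega)$. If $a>n/2$, then $q<2^*$ and $m$ is attained by some $u\ge0$. We normalize it by $Q_\gamma(u)=\int v^qd\omega=m$, and we introduce the measures
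\[
d\pi=\frac{v^q}m\,d\omega,\qquad d\nu=\frac{v^2}m\,d\omega,\qquad d\nu_T=\vartheta\,d\nu,\qquad d\nu_\perp=(1-\vartheta)\,d\nu.
\]
Note that $\pi$ is a probability measure. Differentiating in the parameters with $u$ fixed, we find
\begin{equation}\label{deriv}
\partial_a\log m_u=\int\log v^{q-2}\,d\pi,\qquad \partial_{\mu^2}\log m_u=a\,\nu(\Omega).
\end{equation}

\begin{proposition}\label{prop_key}
For $a>n/2$ and $0<\mu\le\kappa$, every such minimizer satisfies
\[
\partial_a\log m_u\ge\partial_a\log m_0\qquad\text{and}\qquad\partial_{\mu^2}\log m_u\le\partial_{\mu^2}\log m_0.
\]
\end{proposition}

\subsection{The one-dimensional model}
For $t\in\R$, let
\[
\eta=\tanh\alpha t,\qquad W=\frac ak\mu^2(1-\eta^2),\qquad \cL\phi=W\phi+\mu\eta\phi'-\tfrac12\phi'',
\]
where primes denote $d/dt$. We regard functions of $t$ also as functions of $\eta\in(-1,1)$. The function $V=\sech^k\alpha t$ solves $-V''+\mu^2V=WV$. Let $\pi_0$ be the probability measure proportional to $\sech^{2a}(\alpha t)\,dt$. By \eqref{const},
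\[
m_0=|S^{n-1}|\Big(\frac{a\mu^2}k\Big)^a\,\frac k\mu\int_\R\sech^{2a}\tau\,d\tau,
\]
and hence
\begin{equation}\label{deriv0}
\partial_a\log m_0=\int\log W\,d\pi_0,\qquad \partial_{\mu^2}\log m_0=\frac{2k+1}{2\mu^2}=a\int\frac{d\pi_0}W.
\end{equation}

In the variable $\eta$ we have $\cL=W\cK$, where
\[
\cK=1-\frac1{2ka}\mathcal A,\qquad \mathcal A=(1-\eta^2)\partial_\eta^2-2a\eta\,\partial_\eta.
\]
If $\phi\in C^2[-1,1]$, then $\mathcal A\phi\ge0$ at any minimum point of $\phi$, including an endpoint. Thus $\min\phi\ge\min\cK\phi$. Since $\cK$ does not raise degrees, it is a bijection on polynomials, and its inverse extends to a positive contraction $\cR$ of $C[-1,1]$ with $\cR1=1$. By approximation, $\cR\cK\phi=\phi$ for $\phi\in C^2[-1,1]$. Also, for $f\in C[-1,1]$, the function $\cR f$ is $C^2$ in $(-1,1)$ and solves $\cK\cR f=f$ there.

We will use two identities, valid for $d>1$ and $z<1$:
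\begin{align}
\frac1{1-z}&=(d-1)\int_0^1(1-\xi z)^{-d}(1-\xi)^{d-2}\,d\xi,\label{mix1}\\
-\log(1-z)&=\int_0^1\big[(1-\xi z)^{-d}-1\big](1-\xi)^{d-1}\,\frac{d\xi}\xi.\label{mix2}
\end{align}
The first follows from the substitution $\xi\mapsto(1-\xi)/(1-\xi z)$. The derivative in $z$ of the second is the first with $d+1$ in place of $d$.

\subsection{Estimates for minimizers}

\begin{proof}[Proof of Proposition \ref{prop_key}]
On $\Omega$ we set $t=\log|x|-t_0$. By the intermediate value theorem, we can choose $t_0$ so that
\begin{equation}\label{balance}
\int\eta\,d\pi=0.
\end{equation}
Note that $t$ is bounded on $\Omega$.

\emph{Step 1: two inequalities for radial multipliers.}
Let $\psi=\psi(t)$ be $C^1$. Testing the Euler-Lagrange equation with $u\psi^2$, and then using minimality, we get
\begin{equation}\label{minim}
\frac{Q_\gamma(u\psi)}m=\int\psi^2\,d\pi+\int\psi'^2\,d\nu_T\ge\Big(\int|\psi|^q\,d\pi\Big)^{k/a}.
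\end{equation}

Next, let $\phi\in C^2(\R)$ be positive with $\cL\phi\ge0$, and put $\chi=\mu\eta-\phi'/(2\phi)$. A direct computation gives
\[
\phi\,(\mu^2-\chi^2+\chi')=\cL\phi+\frac{\phi'^2}{4\phi}.
\]
In particular, $\chi'\ge\chi^2-\mu^2$ on all of $\R$. This forces
\begin{equation}\label{chi}
|\chi|\le\mu,
\end{equation}
since otherwise $\chi$ would blow up in finite time, forward or backward. As $\mu\le\kappa\le k$, we deduce that $(\kappa^2-\chi^2)/\kappa\ge(\mu^2-\chi^2)/k$.

Apply Lemma \ref{lem_hardy} to $u\sqrt\phi$, and use the equality in \eqref{minim}. The terms containing $\phi'^2/(4\phi)$ cancel, and we obtain
\begin{equation}\label{wh}
\int\phi\,d\pi\ge\int\cL\phi\,d\nu_T+\frac ak\int\phi\,(\mu^2-\chi^2)\,d\nu_\perp.
\end{equation}
The choice $\phi=1$ gives
\begin{equation}\label{wh1}
\int W\,d\nu\le1.
\end{equation}
The choice $\phi=\cR f+\e$, with $\e\downarrow0$, together with \eqref{chi}, gives
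\begin{equation}\label{wh2}
\int Wf\,d\nu_T\le\int\cR f\,d\pi\qquad\text{for }0\le f\in C[-1,1].
\end{equation}

\emph{Step 2: a differential inequality.}
For $\lambda\in\R$, let
\[
\psi_\lambda=\frac{V(t-\lambda/\alpha)}{V(t)}=(\cosh\lambda-\eta\sinh\lambda)^{-k},\qquad P_\lambda=\psi_\lambda^q,
\]
and
\[
I(\lambda)=\int P_\lambda\,d\pi,\qquad J(\lambda)=\int\cR P_\lambda\,d\pi.
\]
By translation invariance of $dt$, we have $\int P_\lambda\,d\pi_0=1$. The equation for $V$ and its translate gives
\[
\cL(\psi_\lambda^2)+\psi_\lambda'^2=\frac{\psi_\lambda}V\big(-(V\psi_\lambda)''+\mu^2V\psi_\lambda\big)=WP_\lambda.
\]
So $f=P_\lambda-\cK(\psi_\lambda^2)=\psi_\lambda'^2/W$ is nonnegative and smooth on $[-1,1]$. Now \eqref{wh2} yields
\[
\int\psi_\lambda'^2\,d\nu_T\le J(\lambda)-\int\psi_\lambda^2\,d\pi,
\]
and \eqref{minim} gives
\begin{equation}\label{IJ}
I\le J^{a/k}.
\end{equation}

Let $\mathcal D=\sinh^2\lambda\,\partial_\lambda^2+2a\sinh\lambda\cosh\lambda\,\partial_\lambda$. Write $P_\lambda=Y^{-2a}$ with $Y=\cosh\lambda-\eta\sinh\lambda$. Using $\partial_\lambda^2Y=Y$ and $(\partial_\lambda Y)^2=Y^2-(1-\eta^2)$, we find
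\[
\mathcal DP_\lambda=\frac{4a^2\eta\sinh\lambda}{Y^{2a+1}}-\frac{2a(2a+1)(1-\eta^2)\sinh^2\lambda}{Y^{2a+2}}=-\mathcal AP_\lambda.
\]
Therefore $P_\lambda=\cR\cK P_\lambda=(1+\frac1{2ka}\mathcal D)\cR P_\lambda$, and so $I=J+\frac1{2ka}\mathcal DJ$. With \eqref{IJ}, this gives
\begin{equation}\label{ode}
\mathcal DJ\le2ka\,(J^{1+1/k}-J).
\end{equation}
Moreover, $J$ is smooth and positive, and $J(0)=1$. Since $\cR\eta=\frac ka\eta$, condition \eqref{balance} gives $\partial_\lambda J(0)=0$.

\emph{Step 3: $I\le1$ and $J\le1$.}
We treat $\lambda\ge0$, the other case being symmetric. There is $\e_0>0$ such that the right-hand side of \eqref{ode} is at most $(2a+1)(J-1)_+$ whenever $J\le1+\e_0$. Suppose that $J\le1+\e_0$ on $[0,\lambda_1]$, and let
\[
K=\sup_{0<\lambda\le\lambda_1}\lambda^{-2}(J(\lambda)-1)_+<\infty.
\]
On $(0,\lambda_1]$ we have
\[
\partial_\lambda(\sinh^{2a}\lambda\;\partial_\lambda J)=\sinh^{2a-2}\lambda\;\mathcal DJ\le(2a+1)K\sinh^{2a}\lambda.
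\]
By convexity of $\sinh$, we have $(2a+1)\int_0^\lambda\sinh^{2a}\le\lambda\sinh^{2a}\lambda$. Hence $\partial_\lambda J\le K\lambda$ and $J-1\le K\lambda^2/2$. This means that $K\le K/2$, so $J\le1$ on $[0,\lambda_1]$. By continuity, $J\le1$ everywhere, and then $I\le1$ by \eqref{IJ}.

Define a probability measure $\pi^\sharp$ on $[-1,1]$ by $\int f\,d\pi^\sharp=\int\cR f\,d\pi$. With $\xi=\tanh\lambda$, we have shown that
\begin{equation}\label{dom}
\max\Big\{\int\frac{d\pi}{(1-\xi\eta)^{2a}},\int\frac{d\pi^\sharp}{(1-\xi\eta)^{2a}}\Big\}\le\int\frac{d\pi_0}{(1-\xi\eta)^{2a}}\qquad\text{for }|\xi|<1.
\end{equation}

\emph{Step 4: the derivative in $a$.}
Jensen's inequality and \eqref{wh1} give $\int\log(W/v^{q-2})\,d\pi\le0$. By \eqref{dom} and \eqref{mix2}, with $d=2a$ and $z=\pm\eta$, we have $\int\log(1-\eta^2)\,d\pi\ge\int\log(1-\eta^2)\,d\pi_0$. Therefore
\[
\int\log v^{q-2}\,d\pi\ge\int\log W\,d\pi\ge\int\log W\,d\pi_0.
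\]
By \eqref{deriv} and \eqref{deriv0}, this is the first assertion.

\emph{Step 5: the derivative in $\mu^2$.}
Let $\phi$ be the increasing limit of $\cR\min\{1/W,j\}$ as $j\to\infty$. By Lemma \ref{lem_ode} in the appendix, $\phi$ is positive and smooth, $\cL\phi=1$, and $\frac ak\phi\,(\mu^2-\chi^2)\ge1$. Thus \eqref{wh} and monotone convergence give
\[
\nu(\Omega)\le\int\phi\,d\pi=\int\frac{d\pi^\sharp}W\le\int\frac{d\pi_0}W.
\]
The last inequality follows from \eqref{dom} and \eqref{mix1}, since $1/W$ is a positive multiple of $(1-\eta)^{-1}+(1+\eta)^{-1}$. By \eqref{deriv} and \eqref{deriv0}, this is the second assertion.
\end{proof}

\subsection{Monotonicity in the parameters}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The best constant $m^{1/a}$ is concave in $\mu^2\in(0,\infty)$, being an infimum of affine functions. By H\"older's inequality, its logarithm is concave in $1/q$. Hence $m$ is continuous in each parameter for $a>n/2$.

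At each such pair of parameters, the smooth function $m_u$ associated with a minimizer touches $m$ from above. By Proposition \ref{prop_key}, the lower left Dini derivative of $\log(m/m_0)$ in $a$ is nonnegative, and its upper right Dini derivative in $\mu^2$ is nonpositive. So $m/m_0$ is nondecreasing in $a>n/2$ and nonincreasing in $\mu\in(0,\kappa]$.

Since $\omega(\Omega)<\infty$, H\"older's inequality and Theorem \ref{thm_sob} give
\[
\liminf_{a\downarrow n/2}m(a,\kappa)\ge m(n/2,\kappa)\ge m_0(n/2,\kappa).
\]
Consequently, for $a>n/2$,
\[
\frac m{m_0}(a,\mu)\ge\frac m{m_0}(a,\kappa)\ge1.
\]
This proves \eqref{main} for $0<s<2$. The case $s=0$ follows by letting $s\downarrow0$ with $\varphi$ fixed.
\end{proof}

\section{General exponents on minimal submanifolds}\label{sec_p}

The identity in \eqref{minim} is special to $p=2$. For other exponents we use competitors that are functions of the minimizer itself, and we recover information on $|x|$ from the next lemma. In this section $0<s<p<n$, $r=|x|$, $p'=p/(p-1)$, and
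\[
q=\frac{p(n-s)}{n-p},\quad k=\frac{n-p}{p-s},\quad a=k+1,\quad d=pa=qk,\quad \delta=1-\frac sp.
\]
Note that $d>n$ and $q-p=p/k$.

\begin{lemma}\label{lem_set}
Let $M$ be minimal, $c_1=\frac1\delta-\frac1{n-s}$, and $c_2=\frac1{(n-s)\delta}$. For every $R>0$ and every relatively compact set $E\subset M$ of finite perimeter,
\[
\int_E\Big(c_1+\log\frac Rr\Big)r^{-s}\,dV\le c_2R^\delta\int_{\partial^*E}r^{-s/p'}\,dA.
\]
Equality holds when $M=\R^n$ and $E=B_R(0)$.
\end{lemma}

\begin{proof}
By scaling, we may take $R=1$. Let
\[
\zeta(r)=c_2r^{1-s}(1-\delta\log r)\ \text{ for }r\le1,\qquad \zeta(r)=c_2r^{1-s-\delta}\ \text{ for }r\ge1.
\]
Then $0\le\zeta\le c_2r^{1-s-\delta}=c_2r^{-s/p'}$, and $\zeta/r$ is decreasing. Since $M$ is minimal,
\[
\dv_T(\zeta x_T/r)=n\zeta/r+\vartheta\,r(\zeta/r)'\ge\zeta'+(n-1)\zeta/r.
\]
For $r\le1$, the right-hand side equals $r^{-s}(c_1-\log r)$. For $r\ge1$, it equals $c_1r^{-s-\delta}$, which is at least $r^{-s}(c_1-\log r)$ because $0<c_1\delta<1$. The divergence theorem gives the inequality. Every step is an equality for the flat unit ball.
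\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_p}]
Fix an admissible set $\Omega$, and put $v=r^{(n-p)/p}u$. For $a\ge n/p$, define
\[
m_u=\Big(\int|\nabla_Tu|^p\,dV\Big)^a\Big(\int|v|^q\,d\omega\Big)^{1-a},\qquad m=\inf_{0\neq u\in W_0^{1,p}(\Omega)}m_u,
\]
and $m_0=(S_s^{(p)})^a$. For $a>n/p$ the exponent $q$ is subcritical, so there is a minimizer $u\ge0$. We normalize it so that $-\Delta_pu=u^{q-1}r^{-s}$. It is bounded, and it belongs to $C^1(\overline\Omega)$ by \cite{Lb}. As before, $d\pi=m^{-1}u^qr^{-s}dV$ is a probability measure, and
\[
\partial_a\log m_u=(q-p)\int\log v\,d\pi.
\]
Set $y=u^{1/k}/c$, where $c>0$ is determined by $\int y\,d\pi=1/p$.

\emph{Step 1: the model.}
In $\R^n$, the constant $S_s^{(p)}$ is attained by
\[
U=c^k\big(1+(r/\ell)^{p'\delta}\big)^{-k},
\]
for any $\ell>0$; see \cite{Bl,GY}. We choose $\ell$ so that $-\Delta_pU=U^{q-1}r^{-s}$. Let $\pi_0$ be the corresponding probability measure. Under $\pi_0$, the function $y=U^{1/k}/c$ has density proportional to $y^{a-1}(1-y)^{d-a-1}$ on $(0,1)$. Therefore
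\[
\int y\,d\pi_0=\frac1p,\qquad \int(1+\e y)^{-d}\,d\pi_0=(1+\e)^{-a}\quad\text{for }\e>-1.
\]
The function $m_0$ is given by Beta integrals and is smooth on $[n/p,\infty)$. Since $m_U$ touches it from above,
\[
\partial_a\log m_0=(q-p)\int\log(r^{(n-p)/p}U)\,d\pi_0.
\]

\emph{Step 2: the distribution of $y$.}
Let $h$ be continuous. Testing the equation with $\int_0^uh(\tau^{1/k}/c)\,d\tau$ gives
\begin{equation}\label{test}
\frac1m\int h(y)|\nabla_Tu|^p\,dV=\int\!\!\int_0^1h(\xi y)\,k\xi^{k-1}\,d\xi\,d\pi.
\end{equation}
Let $y_*=\max y$. For $\e>-1/y_*$, the competitor $u_\e=u(1+\e y)^{-k}$ satisfies
\[
u_\e^q=(1+\e y)^{-d}u^q,\qquad |\nabla_Tu_\e|^p=(1+\e y)^{-d}|\nabla_Tu|^p.
\]
Put
\[
I(\e)=\int(1+\e y)^{-d}\,d\pi,\qquad J(\e)=\int_0^1I(\e\xi)\,k\xi^{k-1}\,d\xi.
\]
Then $I=J+\e J'/k$, while minimality and \eqref{test} give $I\le J^{a/k}$. Thus $z=J^{-1/k}$ satisfies $\e z'\ge z-1$, which says that $(z-1)/\e$ is nondecreasing. Since $z(0)=z'(0)=1$, we get $z\ge1+\e$ for both signs of $\e$. Hence
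\begin{equation}\label{domp}
I(\e)\le(1+\e)^{-a}\qquad\text{for }\e>\max\{-1,-1/y_*\}.
\end{equation}

If $y_*>1$, letting $\e\downarrow-1/y_*$ would give $\int(1-y/y_*)^{-d}d\pi<\infty$. This is impossible, because $y$ is Lipschitz near an interior maximum point and $d>n$. So $y_*\le1$, and \eqref{domp} holds for all $\e>-1$. By \eqref{mix2},
\begin{equation}\label{logs}
\int\log(1+\e y)\,d\pi\ge\int\log(1+\e y)\,d\pi_0\qquad\text{for }\e>-1.
\end{equation}
Subtracting $\log\e$ and letting $\e\to\infty$, we also get
\begin{equation}\label{logs2}
\int\log y\,d\pi\ge\int\log y\,d\pi_0.
\end{equation}

\emph{Step 3: the entropy.}
Apply Lemma \ref{lem_set} to $E=\{u>\tau\}$, with $R$ defined by $U(R)=\tau$. This is possible because $y_*\le1$. Multiply by $q\tau^{q-1}/m$ and integrate in $\tau$. By Fubini's theorem and the coarea formula,
\begin{align*}
&c_1+\log\ell-\int\log r\,d\pi+\frac1{p'\delta}\int\!\!\int_0^1\log\frac{1-\xi y}{\xi y}\;pa\,\xi^{d-1}\,d\xi\,d\pi\\
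&\qquad\le\frac{c_2\,q\,c\,\ell^\delta}m\int\big((1-y)u^qr^{-s}\big)^{1/p'}\,y^{1/p}|\nabla_Tu|\,dV\\
&\qquad\le c_2\,q\,c\,\ell^\delta\Big(\frac1{p'}\Big)^{1/p'}\Big(\frac k{pa}\Big)^{1/p}.
\end{align*}
In the last line we used H\"older's inequality, $\int y\,d\pi=1/p$, and \eqref{test} with $h(y)=y$. Both inequalities are equalities for $U$ in $\R^n$, since $y|\nabla U|^p$ is a constant multiple of $(1-y)U^qr^{-s}$.

Now $\log v=k\log(cy)+\frac{n-p}p\log r$ and $\frac{n-p}p=k\delta$. Hence
\[
\int\log v\,d\pi\ge C+\frac kp\int\log y\,d\pi+\frac k{p'}\int\!\!\int_0^1\log(1-\xi y)\;pa\,\xi^{d-1}\,d\xi\,d\pi,
\]
where $C=C(n,p,s,c)$, and equality holds for $U$ and $\pi_0$. By \eqref{logs} and \eqref{logs2}, the right-hand side is at least its value for $\pi_0$. This proves that $\partial_a\log m_u\ge\partial_a\log m_0$.

As in the proof of Theorem \ref{thm_main}, it follows that $m/m_0$ is nondecreasing for $a>n/p$. By H\"older's inequality and the hypothesis for $s=0$, its lower limit as $a\downarrow n/p$ is at least $1$. Thus $m\ge m_0$.
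\end{proof}

\appendix
\section{A one-dimensional estimate}

We use the notation of Section \ref{sec_main}. Recall that $k\ge1/2$.

\begin{lemma}\label{lem_ode}
The increasing limit $\phi$ of $\phi_j=\cR\min\{1/W,j\}$ is a smooth positive solution of $\cL\phi=1$ on $\R$. With $\chi=\mu\eta-\phi'/(2\phi)$, it satisfies $\frac ak\phi\,(\mu^2-\chi^2)\ge1$.
\end{lemma}

\begin{proof}
Let $w=1/(1-\eta^2)$. Since $\mathcal A\log w=2-4k(w-1)$, the function $\Phi=\frac a2\log w+1+\frac1{2k}$ satisfies $\cK\Phi\ge w$. It tends to $+\infty$ as $\eta\to\pm1$, so the maximum principle gives $\phi_j\le k\Phi/(a\mu^2)$. Hence $\phi$ is finite, even, and positive, it solves $\cL\phi=1$, and it grows at most linearly in $t$. By \eqref{chi}, $|\phi'|\le4\mu\phi$.

Let dots denote derivatives in $\tau=\alpha t$, and put $g=\mu\phi'$ and $h=W\phi$. Then
\begin{equation}\label{sys}
\dot g=2k(h+\eta g-1),\qquad \dot h=-2\eta h+a(1-\eta^2)g.
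\end{equation}
Eliminating $h$, we obtain
\[
\mathcal Tg:=-\frac1{2k}\ddot g+\frac{k-1}k\eta\dot g+\big(2+k(1-\eta^2)\big)g=2\eta.
\]
Both $g$ and $\dot g$ grow at most linearly. The maximum principle applies to such functions on unbounded intervals, since the coefficients are bounded and the one of order zero has a positive lower bound. To see this, add a small multiple of $\cosh\e\tau$, with $\e$ small.

Consider $\bar g=3\eta/(3+k(1-\eta^2))$ for $\tau\ge0$. With $\beta=k/(k+3)$, we have $\bar g_\eta>0$ and
\[
(1-\eta^2)\frac{\bar g_{\eta\eta}}{\bar g_\eta}=2\beta\eta\,\frac{1-\eta^2}{1-\beta\eta^2}\,\frac{3+\beta\eta^2}{1+\beta\eta^2}\le6\beta\eta\le2k\eta.
\]
Therefore
\[
\mathcal T\bar g=\frac{1-\eta^2}{2k}\big(2k\eta\bar g_\eta-(1-\eta^2)\bar g_{\eta\eta}\big)+\big(2+k(1-\eta^2)\big)\bar g\ge2\eta.
\]
Since $g(0)=\bar g(0)=0$, we conclude that $0\le g\le\bar g$ for $\tau\ge0$. As $g$ is odd, $\eta g\ge0$ on $\R$.

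Differentiating the equation for $g$ gives
\[
\mathcal T\dot g+\frac{k-1}k(1-\eta^2)\dot g=2(1-\eta^2)(1+k\eta g)\ge0\qquad\text{on }\R.
\]
The coefficient of order zero is $2+(k+1-1/k)(1-\eta^2)\ge3/2$. Hence $\dot g\ge0$, which by \eqref{sys} means that $h+\eta g\ge1$. For $\tau\ge0$ it follows that
\[
\frac{(1-\eta^2)g}h\le\frac{(1-\eta^2)\bar g}{1-\eta\bar g}=\frac{3\eta}{k+3}.
\]
Finally, for $\tau\ge0$,
\begin{align*}
\frac ak\phi\,(\mu^2-\chi^2)&=h+\eta g+\frac gk\Big(\eta-\frac{a^2}{4k}\,\frac{(1-\eta^2)g}h\Big)\\
&\ge1+\frac{\eta g}k\Big(1-\frac{3(k+1)^2}{4k(k+3)}\Big)\ge1,
\end{align*}
because $k^2+6k-3\ge0$ for $k\ge1/2$. The left-hand side is even in $\tau$, so the proof is complete.
\end{proof}

\end{document}
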